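\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bfseries Bipartite distance-regular graphs near the Moore bound: \\ the large diameter case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bipartite graph with valency $k$ and diameter $D$ has at most $2\sum_{i<D}(k-1)^i$ vertices, and the theorem of Feit and Higman shows that this \emph{Moore bound} is not attained if $k\geqslant 3$ and $D\geqslant 7$.
We prove a stability version of their theorem: for $D>100$, the valency of a bipartite distance-regular graph is bounded in terms of $D$ and the intersection number $c_{D-1}$.
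Equivalently, for each such $D$, only finitely many of these graphs reach a given positive fraction of the Moore bound.
No assumption is made on the girth or on the local structure.
For $5\leqslant D\leqslant 100$, we show that the possible valencies are exponentially sparse, apart from those of the generalized hexagons.
\end{abstract}

\section{Introduction}

In 1964, Feit and Higman \cite{FH} showed that a finite generalized $D$-gon of order $(s,s)$ with $s>1$ has $D\in\{2,3,4,6\}$.
The incidence graphs of these geometries are the bipartite distance-regular graphs with diameter $D$ and
\begin{equation*}
	(c_1,c_2,\dots,c_{D-1})=(1,1,\dots,1).
\end{equation*}
The sequence $(1,2,\dots,D-1)$ is the subject of another classical theorem.
It belongs to the coset graph of an extended binary linear perfect $(D-1)$-error-correcting code, and the perfect codes over finite fields were determined by Van Lint and Tiet\"av\"ainen; see \cite{Tietavainen}.
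In both cases the numbers $c_1,\dots,c_{D-1}$ are prescribed, the valency $k$ is free, and there is no room for large $k$ once $D$ is large.
The proofs use the special form of the sequence, through Chebyshev and Krawtchouk polynomials.
In this paper, we show that the same holds for \emph{every} sequence.

The question belongs to the problem of classifying the distance-regular graphs with large diameter; see \cite{BI,BCN,DKT}.
Recall that the \emph{Terwilliger algebra} $T=T(x)$ with respect to a vertex $x$ is generated by the adjacency matrix $A$ and the projections $E_i^*$ onto the spheres around $x$ \cite{Terwilliger}.
For $Q$-polynomial graphs, its modules carry a great deal of local information.
For instance, Tanaka and Wang \cite{TW} described them for one of the two vertex orbits of the twisted Grassmann graph of Van Dam and Koolen \cite{DK}.
Further families with two orbits were recently found by Qiao, Xia, Ge, and Koolen \cite{QXGK}.
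It is open whether there are families with unbounded diameter of an entirely different kind, in particular families whose valency is very large compared with the $c_i$.

The closest earlier results fix either the valency or the girth.
Bannai and Ito \cite{BI3} proved that there are finitely many bipartite distance-regular graphs with given valency $k\geqslant 3$, and Bang, Dubickas, Koolen, and Moulton \cite{BDKM} removed the word ``bipartite''.
Cioab\u{a}, Koolen, and Nozaki \cite{CKN} ruled out the bipartite ones with $c_{D-2}=1$ when $D=11$ or $D\geqslant 15$.
Our goal is to bound $k$ in terms of $D$ and $c_{D-1}$, with $c_2,\dots,c_{D-2}$ arbitrary.
This falls well short of the classification problem: we treat only bipartite graphs, our bound on $k$ is not explicit, and finiteness is proved only for $D>100$.

Our approach is to let the valency of a single thin $T$-module vary continuously.
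In Section \ref{sec: W}, we recall this module, which determines the multiplicities of the eigenvalues.
In Section \ref{sec: f}, we replace $k$ by a variable $K$.
The squared eigenvalues turn out to be increasing analytic functions on the whole real line, and the multiplicities at the ``impossible'' valencies $K=c_i$ separate these functions from one another.
In Section \ref{sec: F}, we apply Siegel's theorem on integral points, as is customary for integer specializations of polynomials (cf.~\cite{Muller}).
If infinitely many valencies occur, then the largest and the smallest of these functions must form the two branches of a hyperbola.
In Section \ref{sec: k}, we show that this is impossible for $D>100$.
The main results are Theorems \ref{sparse} and \ref{finite}, and Corollary \ref{Moore}.

Throughout, the \emph{path with weights} $\beta_1,\dots,\beta_{n-1}$ is the $n\times n$ matrix with $(i,i+1)$-entry $\beta_i$ and $(i+1,i)$-entry $1$ $(1\leqslant i<n)$, and all other entries $0$.
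Its spectrum is symmetric about $0$.
If the weights are positive, then it is similar to the symmetric matrix with off-diagonal entries $\sqrt{\beta_i}$, so its eigenvalues are real and simple.
If all the weights are $1$, then the eigenvalues are $2\cos(j\pi/(n+1))$ $(1\leqslant j\leqslant n)$.

\section{The module $W$}
\label{sec: W}

Let $\Gamma$ be a bipartite distance-regular graph with vertex set $X$, diameter $D\geqslant 5$, and valency $k\geqslant 3$.
Set
\begin{equation*}
	N=D-1, \qquad d=\lfloor N/2\rfloor\geqslant 2.
\end{equation*}
We have $b_i=k-c_i$ and $1=c_1\leqslant\dots\leqslant c_N<c_D=k$.
We will use the following known facts; see also \cite{DKT}.

\begin{lemma}\label{known}
The following hold:
\begin{enumerate}
\item \textup{(\cite[Theorem 5.2.1]{BCN})} If $c_2>1$ then $c_3>c_2$.
\item \textup{(\cite{FH})} If $c_N=1$ then $D=6$, and $\Gamma$ is the incidence graph of a generalized hexagon.
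\item \textup{(Ivanov \cite{Ivanov})} If $2\leqslant i\leqslant i+j\leqslant N$ and $c_{i-1}<c_i=c_{i+j}$, then $j\leqslant i-1$.
In particular, $c_{2i}>c_i$ whenever $c_i>1$ and $2i\leqslant N$.
\item \textup{(Koolen \cite{Koolen})} If $2\leqslant j\leqslant D$ and $c_j>c_{j-1}$, then $c_j\geqslant c_i+c_{j-i}$ for $1\leqslant i<j$.
\end{enumerate}
\end{lemma}

Fix $x\in X$ and two of its neighbors $x',x''$, and let $w=x'-x''\in\mathbb{C}X$.
Let $w_i=E_i^*A_{i-1}w$ $(1\leqslant i\leqslant D)$, where $A_{i-1}$ is the distance-$(i-1)$ matrix, and let $w_0=0$.
Then $w_1=w$ and $w_D=0$, and counting neighbors gives
\begin{equation*}
	Aw_i=b_iw_{i-1}+c_iw_{i+1} \qquad (1\leqslant i\leqslant N).
\end{equation*}
The span $W$ of the $w_i$ is the thin irreducible $T$-module with endpoint $1$; cf.~\cite{Curtin}.

Let $J$ be the path with weights
\begin{equation}\label{weights}
	\beta_i=c_i(K-c_{i+1}) \qquad (1\leqslant i<N),
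\end{equation}
where for the moment $K=k$.
Let $F(t)$ be its characteristic polynomial, and let $G(t)$ be that of $J$ with the first row and column removed.
Since the $w_i$ are mutually orthogonal, we have
\begin{equation*}
	\frac{\langle w,(tI-A)^{-1}w\rangle}{\langle w,w\rangle}=\frac{G(t)}{F(t)}.
\end{equation*}
On the other hand, let $\theta$ be an eigenvalue of $\Gamma$ with multiplicity $m(\theta)$.
Its cosine at distance two is $(\theta^2-k)/(k(k-1))$, so the left-hand side has residue $m(\theta)(k^2-\theta^2)/(|X|k(k-1))$ at $\theta$.
Hence the $N$ eigenvalues other than $\pm k$ are the zeros of $F$, and each of them satisfies
\begin{equation}\label{multiplicity}
	\frac{G(\theta)}{F'(\theta)(k^2-\theta^2)}=\frac{m(\theta)}{|X|k(k-1)}\in\mathbb{Q}.
\end{equation}

\section{The polynomial $f$}
\label{sec: f}

We now fix integers $1=c_1\leqslant\dots\leqslant c_N$ with $N\geqslant 4$ and $c_2<c_N$, and regard $K$ in \eqref{weights} as a variable.
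Write
\begin{equation*}
	F(t)=t^{N-2d}f(t^2).
\end{equation*}
Then $f\in\mathbb{Z}[K][y]$ is monic of degree $d$ in $y$, and has total degree $d$.
Its part of degree $d$ is $\prod_j(y-\alpha_jK)$, where $\alpha_1>\dots>\alpha_d>0$ are the squares of the positive eigenvalues of the path with weights $c_1,\dots,c_{N-1}$.
We note that
\begin{equation}\label{alpha1}
	\alpha_1\leqslant 4c_{N-1}.
\end{equation}

Call $c$ \emph{special} if $c\in\{c_2,\dots,c_N\}$.
For such $c$, let $p,\dots,q$ be the indices $i\in\{2,\dots,N\}$ with $c_i=c$, and set
\begin{equation*}
	a=p-1, \qquad b=N-q+1, \qquad \ell=q-p+1.
\end{equation*}
At $K=c$, exactly the $\ell$ weights $\beta_a,\dots,\beta_{q-1}$ vanish, and $J$ is block triangular.
Its diagonal blocks are an \emph{upper} path of size $a$ with positive weights, $\ell-1$ zeros, and a \emph{lower} path of size $b$ with negative weights.
Thus $f$ has $\lfloor a/2\rfloor$ positive roots, which come from the upper path, and $\lfloor b/2\rfloor$ negative roots, which come from the lower path.
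All of these are simple, and the remaining roots are $0$.

\begin{lemma}\label{roots}
The following hold:
\begin{enumerate}
\item If $K\in\mathbb{R}$, then the roots of $f$ are real, and the non-zero ones are simple.
\item If $\operatorname{Im}K>0$, then every root $y$ of $f$ satisfies $\operatorname{Im}y\geqslant 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We may assume that $K$ is not special.
The matrix $J^2$ is the direct sum of two tridiagonal matrices, on the odd and on the even indices.
The non-zero eigenvalues of either one are the non-zero roots of $f$, with multiplicities.
The products of opposite off-diagonal entries are the $\beta_i\beta_{i+1}$, with $i$ odd in the first matrix and $i$ even in the second.
The $\beta_i$ change sign at most once, so in one of the two matrices all these products are positive.
That matrix has real simple eigenvalues.

(ii): The arguments $\varphi_i\in(0,\pi)$ of the $\beta_i$ are non-decreasing in $i$.
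Choose real numbers $\psi_1,\dots,\psi_N$ with $\psi_i+\psi_{i+1}=\varphi_i$.
Then $\psi_{i+2}\geqslant\psi_i$ for all $i$.
The $\psi_i$ with $i$ odd, and those with $i$ even, therefore lie in two intervals of total length $\varphi_{N-1}-\varphi_1<\pi$.
Now $F$ is the characteristic polynomial of $ZS$, where $Z=\operatorname{diag}(e^{\sqrt{-1}\psi_i})$ and $S$ is the symmetric matrix with off-diagonal entries $|\beta_i|^{1/2}$.
Let $Su=\theta Z^{-1}u$ with $\theta\ne 0$ and $u\ne 0$.
The parts $u'$ and $u''$ of $u$ on the odd and the even indices are both non-zero.
Let $P'=u'^*Z^{-1}u'$ and $P''=u''^*Z^{-1}u''$.
By the above, $P'P''\ne 0$ and $-\arg(P'P'')\in[\varphi_1,\varphi_{N-1}]$.
Since $\theta P'=u'^*Su''$ and $\theta P''=u''^*Su'$ are complex conjugates, we have $\theta^2P'P''>0$, and so $\operatorname{Im}\theta^2>0$.
\end{proof}

By Rellich's theorem \cite{Rellich}, a monic polynomial with real analytic coefficients and only real roots has real analytic roots.
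Hence
\begin{equation*}
	f=\prod_{j=1}^d(y-y_j(K))
\end{equation*}
with analytic functions $y_j:\mathbb{R}\rightarrow\mathbb{R}$.
The $y_j$ have \emph{slopes} $\lim y_j/K$ at $+\infty$ and at $-\infty$, and at either end these are the numbers $\alpha_1,\dots,\alpha_d$ in some order.
We label the $y_j$ so that $y_j$ has slope $\alpha_j$ at $+\infty$.
By Lemma \ref{roots}\,(ii) we have $y_j'\geqslant 0$, so $y_j$ is strictly increasing and has a unique zero $\xi_j$.
By Lemma \ref{roots}\,(i), two of the $y_j$ can meet only at a common zero.
It follows that
\begin{equation}\label{order}
	c_2\leqslant\xi_1\leqslant\dots\leqslant\xi_d\leqslant c_N, \qquad y_i>y_j \ \text{on} \ \mathbb{R} \ \text{whenever} \ \xi_i<\xi_j.
\end{equation}

The polynomials $G$ and $F'$ have the same parity in $t$.
In view of \eqref{multiplicity}, we define
\begin{equation*}
	\omega_j=\frac{G(\theta)}{F'(\theta)(K^2-\theta^2)}\bigg|_{\theta^2=y_j}\in\mathbb{Q}(K,y_j) \qquad (1\leqslant j\leqslant d).
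\end{equation*}
These are meromorphic functions on $\mathbb{R}$.

\begin{lemma}\label{special}
Let $c$ be special, and let $\nu_j$ be the order of vanishing of $\omega_j$ at $K=c$.
Then the following hold:
\begin{enumerate}
\item If $y_j(c)>0$ then $\nu_j\leqslant 0$. If $y_j(c)<0$ then $\nu_j=\ell$.
\item If $y_j(c)=0$, then $\nu_j=0$ when $a$ is odd, and $\nu_j=1<\ell$ when $a$ is even.
\item The derivatives $y_j'(c)$ of those $y_j$ which vanish at $c$ are distinct.
If $c=c_2=1$, then they are the squares of the positive eigenvalues of the path of size $q-1$ with all weights $1$ when $b$ is even, and of the path of size $q$ with weights $1,\dots,1,\lambda$ when $b$ is odd, where $0<\lambda<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): At $K=c$, let $\theta^2=y_j(c)\ne 0$, so that $F'(\theta)\ne 0$.
If $\theta$ is an eigenvalue of the upper path, then $G(\theta)\ne 0$.
Suppose that it is an eigenvalue of the lower path.
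Let $H$ be the characteristic polynomial of $J$ with the last row and column removed.
Then $H(\theta)\ne 0$ at $K=c$.
Since $GH\equiv\beta_1\cdots\beta_{N-1}$ modulo $F$, we obtain $\nu_j=\ell$.

(ii), (iii): We have $G/F=R_1$, where $R_N=1/t$ and $R_i=1/(t-\beta_iR_{i+1})$.
Put $K=c+\varepsilon$ and $t=\sqrt{\varepsilon}\,\tau$, and let $\varepsilon\downarrow 0$.
The limits below are rational functions of $\tau$, and the convergence is locally uniform outside a finite set.
Suppose that $\sqrt{\varepsilon}R_{i+2}\rightarrow Q_{i+2}\ne 0$.
Then, provided that the weights which appear do not vanish at $c$, we have
\begin{equation}\label{two steps}
	\frac{R_{i+1}}{\sqrt{\varepsilon}}\rightarrow\frac{-1}{\beta_{i+1}Q_{i+2}}, \qquad \sqrt{\varepsilon}R_i\rightarrow Q_i, \quad \text{where} \quad \frac{1}{Q_i}=\tau+\frac{\beta_i}{\beta_{i+1}Q_{i+2}}.
\end{equation}
Applying this along the lower path, we find that $\sqrt{\varepsilon}R_q\rightarrow Q_q=\lambda/\tau$.
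Here $\lambda=0$ if $b$ is even, $\lambda=1$ if $b=1$, and $0<\lambda<1$ otherwise.
For $a\leqslant i<q$ we have $\beta_i=c_i\varepsilon$, so $\sqrt{\varepsilon}R_i\rightarrow Q_i=1/(\tau-c_iQ_{i+1})$.
Thus $Q_a$ is the $(1,1)$-entry of the resolvent of the path with weights $c_a,\dots,c_{q-2}$, followed by $\lambda c_{q-1}$ if $b$ is odd.
This path has size $n=\ell$ if $b$ is even, and $n=\ell+1$ if $b$ is odd.
Hence
\begin{equation*}
	\frac{1}{Q_a}=\gamma_0\tau-\sum_{m=1}^{n-1}\frac{\gamma_m}{\tau-\tau_m}
\end{equation*}
with all $\gamma_m>0$ and with distinct real $\tau_m$.
This form is preserved when we apply \eqref{two steps} along the upper path.
So if $a$ is odd, then $\sqrt{\varepsilon}R_1$ tends to a function with $n$ simple poles, and if $a$ is even, then $R_1/\sqrt{\varepsilon}$ tends to a function with $n-1$ simple poles.

In both cases, the number of poles equals the multiplicity of $0$ as a zero of $F$ at $K=c$.
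Integrating over small circles, we see that each pole is the limit of $\theta/\sqrt{\varepsilon}$ for exactly one zero $\theta$ of $F$.
Moreover, the residue $G(\theta)/F'(\theta)$ is asymptotic to a non-zero constant if $a$ is odd, and to a non-zero multiple of $\varepsilon$ if $a$ is even.
The set of poles is symmetric about $0$, and the squares of the positive ones are the derivatives $y_j'(c)$.
If $a$ is even and some $y_j$ vanishes at $c$, then $n-1\geqslant 2$, and so $\ell\geqslant 2$.
Finally, if $c=c_2$ then $a=1$, and $b\geqslant 2$ because $c_2<c_N$.
The assertions follow.
\end{proof}

\section{The field $\mathcal{F}$}
\label{sec: F}

We keep the notation of Section \ref{sec: f}.
Inside the field of meromorphic functions on $\mathbb{R}$, let
\begin{equation*}
	\mathcal{L}=\mathbb{Q}(K,y_1,\dots,y_d), \qquad \mathcal{F}=\mathbb{Q}(K,\omega_1,\dots,\omega_d).
\end{equation*}
The Galois group of $\mathcal{L}/\mathbb{Q}(K)$ acts on the indices $1,\dots,d$.
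Call a set of indices \emph{stable} if it is invariant under $\operatorname{Gal}(\mathcal{L}/\mathcal{F})$.
Two indices $i,j$ in the same orbit of this subgroup satisfy $\omega_i=\omega_j$.
Hence Lemma \ref{special} shows that, for every special $c$,
\begin{equation}\label{stable}
	\{j:y_j(c)<0\} \ \text{is stable, and so is} \ \{j:y_j(c)>0\} \ \text{if} \ a \ \text{is even}.
\end{equation}
Let
\begin{equation*}
	\mathcal{C}=\{j:\xi_j=\xi_1\}, \qquad \mathcal{D}=\{j:\xi_j=\xi_d\}, \qquad s=|\mathcal{C}|, \qquad s'=|\mathcal{D}|.
\end{equation*}

\begin{lemma}\label{blocks}
The sets $\mathcal{C}$ and $\mathcal{D}$ are stable, and $\xi_1<\xi_d$.
If $s\geqslant 2$ then $\xi_1=c_2$.
\end{lemma}

\begin{proof}
At $c=c_2$ we have $a=1$ and $b\geqslant 2$, so no $y_j$ is positive and some $y_j$ is negative.
If some $y_j$ vanishes there, then $\xi_1=c_2<\xi_d$, and $\mathcal{C}$ is the complement of $\{j:y_j(c_2)<0\}$.
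Otherwise $\lfloor b/2\rfloor=d$, which forces $c_2<c_3$.
Then $a=2$ at $c=c_3$, so $\{j:y_j(c_3)>0\}$ is a stable set with one element.
This set is $\mathcal{C}$, and $\xi_1<\xi_d$ since $d\geqslant 2$.

Now take $a$ and $\ell$ for $c=c_N$, so that $a\geqslant 2$ and $a+\ell=N$.
The preceding special value is $c_a$, and its lower path has size $\ell+1$.
So $\mathcal{N}=\{j:y_j(c_a)<0\}$ is stable and has $\lfloor(\ell+1)/2\rfloor$ elements.
Its subset $\mathcal{Z}=\{j:y_j(c_N)=0\}$ has $d-\lfloor a/2\rfloor$ elements.
If $a$ is odd, then $\mathcal{D}=\mathcal{Z}=\mathcal{N}$.
If $a$ is even, then $\mathcal{Z}$ is stable by \eqref{stable} and has $\lfloor\ell/2\rfloor$ elements.
In this case $\mathcal{D}=\mathcal{Z}$ if $\ell\geqslant 2$, and $\mathcal{D}=\mathcal{N}$ if $\ell=1$.
\end{proof}

For the rest of this section, we assume that
\begin{equation}\label{assumption}
	\text{\parbox{0.78\textwidth}{$c_1,\dots,c_N$ are the intersection numbers of bipartite distance-regular graphs with diameter $N+1$ for infinitely many valencies $k$.}}
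\end{equation}
We use Siegel's theorem \cite{Siegel} in the following form.
If a non-constant rational function on a smooth, absolutely irreducible projective curve over $\mathbb{Q}$ takes integer values at infinitely many rational points, then it has at most two poles over $\overline{\mathbb{Q}}$.

\begin{proposition}\label{quadratic}
We have $\mathcal{F}=\mathbb{Q}(K,\sqrt{\Delta})$, where $\Delta\in\mathbb{Z}[K]$ is a quadratic polynomial which is positive on $\mathbb{R}$.
Moreover, $\Delta(k)$ is a perfect square for all but finitely many of the valencies in \eqref{assumption}.
\end{proposition}

\begin{proof}
Choose a $\mathbb{Z}$-linear combination $\omega$ of the $\omega_j$ with $\mathcal{F}=\mathbb{Q}(K,\omega)$.
By \eqref{multiplicity}, $\omega(k)\in\mathbb{Q}$ for the valencies $k$ in \eqref{assumption}.
So the plane curve defined by the minimal polynomial of $\omega$ has infinitely many rational points with $K\in\mathbb{Z}$.
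In particular, it is absolutely irreducible.
Since the $\alpha_j$ are distinct, $f$ splits over $\mathbb{R}((1/K))$, so $\mathcal{L}/\mathbb{Q}(K)$ is unramified at infinity.
Thus $K$ has $[\mathcal{F}:\mathbb{Q}(K)]$ distinct poles on the smooth model of the curve, and Siegel's theorem gives $[\mathcal{F}:\mathbb{Q}(K)]\leqslant 2$.

Let $U=\sum_{j\in\mathcal{C}}y_j$, which lies in $\mathcal{F}$ by Lemma \ref{blocks}.
By \eqref{order}, its slope at $+\infty$ is the sum of the $s$ largest $\alpha_j$, and its slope at $-\infty$ is the sum of the $s$ smallest.
These differ as $s<d$, so $U$ is not a polynomial.
Since $U$ is integral over $\mathbb{Z}[K]$, it follows that $U\notin\mathbb{Q}(K)$.
Hence $\mathcal{F}$ has degree two.
The conjugate $\overline{U}$ of $U$ is also a sum of some of the $y_j$.
So $U+\overline{U}$ and $\Delta=(U-\overline{U})^2$ lie in $\mathbb{Z}[K]$ and have degrees at most $1$ and $2$, respectively.
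As $U-\overline{U}$ is analytic on $\mathbb{R}$ and is not a polynomial, $\Delta$ is a positive definite quadratic.
Finally, $\sqrt{\Delta}\in\mathbb{Q}(K,\omega)$ takes a rational value at all but finitely many of the valencies.
\end{proof}

Let $\kappa\pm\sigma\sqrt{-1}$ $(\sigma>0)$ be the roots of $\Delta$, and define the function $z=z(K)>0$ by
\begin{equation*}
	K=\kappa+\frac{\sigma}{2}\left(z-\frac{1}{z}\right).
\end{equation*}
Then $\mathcal{F}\subset\mathbb{R}(z)$, and conjugation in $\mathcal{F}$ is given by $z\mapsto-1/z$.
If $\mathcal{S}$ is stable, then the $m$th elementary symmetric function of the $y_j$ $(j\in\mathcal{S})$ lies in $\mathcal{F}$, is integral over $\mathbb{Z}[K]$, and is $O(|K|^m)$ at $\pm\infty$.
It is therefore a linear combination of $z^{-m},\dots,z^m$.
Let $\overline{\mathcal{S}}$ be the image of $\mathcal{S}$ under an automorphism of $\mathcal{L}/\mathbb{Q}(K)$ which is non-trivial on $\mathcal{F}$.
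Taking $m=1$, we see that
\begin{equation}\label{swap}
	\text{the slope of} \ \sum_{j\in\overline{\mathcal{S}}}y_j \ \text{at} \ \pm\infty \ \text{is that of} \ \sum_{j\in\mathcal{S}}y_j \ \text{at} \ \mp\infty.
\end{equation}

\begin{lemma}\label{proportional}
We have $\overline{\mathcal{C}}=\{d-s+1,\dots,d\}$, and the $y_j$ $(j\in\mathcal{C})$ are constant multiples of one another.
\end{lemma}

\begin{proof}
The $\alpha_j$ are distinct, so \eqref{order} and \eqref{swap} give $\overline{\mathcal{C}}=\{d-s+1,\dots,d\}$ and $\overline{\mathcal{D}}=\{1,\dots,s'\}$.
They also show that $y_1,\dots,y_{s'}$ have the $s'$ smallest slopes at $-\infty$.
Suppose that $s'<s$.
Then $y_1>y_s$ near $-\infty$, as well as near $+\infty$.
However, $y_1$ and $y_s$ meet only at $\xi_1=c_2$, where they cross by Lemma \ref{special}\,(iii).
This is a contradiction, and hence $\overline{\mathcal{C}}\subset\mathcal{D}$.

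Let $e_m$ be the $m$th elementary symmetric function of the $y_j$ $(j\in\mathcal{C})$.
It vanishes to order at least $m$ at $z_1=z(\xi_1)>0$.
Its conjugate vanishes to order at least $m$ at $z(\xi_d)$, so $e_m$ does so at $z_2=-1/z(\xi_d)<0$.
Since $z^me_m$ is a polynomial in $z$ of degree at most $2m$, we find that $e_m$ is a constant multiple of $Y^m$, where $Y=(z-z_1)(z-z_2)/z$.
Thus the $y_j/Y$ $(j\in\mathcal{C})$ are roots of a polynomial with constant coefficients.
\end{proof}

\begin{proposition}\label{hyperbola}
We have $s=1$ and $c_5>1$, where $c_5=k$ if $N=4$.
Moreover,
\begin{equation}\label{product}
	y_1y_d=\alpha_1\alpha_d(K-\xi_1)(K-\xi_d),
\end{equation}
$y_1$ is the largest root of $f$ for all real $K$, and $y_d$ is the smallest root for $K<\xi_d$.
\end{proposition}

\begin{proof}
Suppose that $s\geqslant 2$, and take $q$ and $b$ for $c=c_2=\xi_1$.
If $q=2$ then $b=N-1$, and at most one $y_j$ vanishes at $c_2$.
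Hence $c_3=c_2$, so $c_2=1$ by Lemma \ref{known}\,(i).
Note that $q<N$.
At $K=c_{q+1}$, the upper path has size $q$, and all its weights are equal.
We compare the ratios of $y_1,\dots,y_s$ at this point with their limits as $K\downarrow 1$, which are given by Lemma \ref{special}\,(iii).
The two must agree by Lemma \ref{proportional}.

If $b$ is even, then $q\geqslant 5$, and the ratio $y_2/y_1$ gives
\begin{equation*}
	\frac{\cos(2\pi/q)}{\cos(\pi/q)}=\frac{\cos(2\pi/(q+1))}{\cos(\pi/(q+1))}.
\end{equation*}
This is impossible, because $\cos 2\vartheta/\cos\vartheta$ is strictly decreasing on $(0,\pi/5]$.
If $b$ is odd, then $q\geqslant 4$ and $s=\lfloor q/2\rfloor$.
For the path of size $q$ with weights $1,\dots,1,\lambda$, the elementary symmetric functions of the squared positive eigenvalues satisfy
\begin{equation*}
	\frac{e_2}{e_1^2}=\frac{(q-3)(q-4+2\lambda)}{2(q-2+\lambda)^2}.
\end{equation*}
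This is strictly increasing in $\lambda\in(0,1]$, so we must have $\lambda=1$, a contradiction.

Hence $s=1$.
If $c_5=1$, then at least two of the $y_j$ vanish at $1$ by Lemma \ref{special}\,(iii), so $c_5>1$.
By Lemma \ref{proportional}, $y_1$ and $y_d$ are conjugate elements of $\mathcal{F}$.
So $y_1y_d$ is a polynomial of degree two, which gives \eqref{product}.
By \eqref{order}, $y_1$ is the largest root.
By \eqref{swap}, $y_d$ has slope $\alpha_1$ at $-\infty$, and it meets no other $y_j$ before $\xi_d$.
\end{proof}

\section{The valency $k$}
\label{sec: k}

We are now ready to prove the main results.

\begin{theorem}\label{sparse}
Let $D\geqslant 5$ and $C\geqslant 1$.
Consider the bipartite distance-regular graphs with diameter $D$ and $c_{D-1}\leqslant C$, other than the incidence graphs of generalized hexagons.
Then the number of their valencies $k\leqslant M$ is $O(\log M)$ as $M\rightarrow\infty$.
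\end{theorem}

\begin{proof}
There are finitely many possible sequences $c_1,\dots,c_N$, so we may fix one for which \eqref{assumption} holds.
We have $c_2<c_N$ by Lemma \ref{known}\,(i) and (ii).
By Proposition \ref{quadratic}, all but finitely many of the valencies satisfy $\Delta(k)=m^2$ for some integer $m$.
Since $\Delta$ has non-zero discriminant, completing the square turns this into a generalized Pell equation, which has $O(\log M)$ solutions with $0<k\leqslant M$.
\end{proof}

\begin{theorem}\label{finite}
Let $D>100$ and $C\geqslant 1$.
Then there are only finitely many bipartite distance-regular graphs with diameter $D$ and $c_{D-1}\leqslant C$.
\end{theorem}

\begin{proof}
Suppose not.
The valencies are then unbounded, so \eqref{assumption} holds for some sequence $c_1,\dots,c_N$ with $N\geqslant 100$.
As above we have $c_2<c_N$, and Proposition \ref{hyperbola} applies.
Set $c=c_{50}$.
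Since $c_5>1$, Lemma \ref{known}\,(iii) gives $c_{25}<c<c_{100}\leqslant c_N$.
In particular, $c_j>c_{j-1}$ for some $j$ with $26\leqslant j\leqslant 50$.
By Lemma \ref{known}\,(iv),
\begin{equation*}
	c\geqslant c_j\geqslant c_{13}+c_{j-13}\geqslant 2c_{13}.
\end{equation*}
We estimate $y_1(c)$ in two ways.

First, at $K=c$ the weights $\beta_{10},\beta_{11},\beta_{12}$ belong to the upper path, and each is at least $c_{10}c/2$.
The path of size $4$ with all weights $1$ has largest eigenvalue $(1+\sqrt{5})/2$.
By the Perron--Frobenius theorem,
\begin{equation}\label{lower bound}
	y_1(c)\geqslant\frac{3+\sqrt{5}}{4}\,c_{10}c>1.3\,c_{10}c.
\end{equation}

Second, $\beta_{N-1}$ belongs to the lower path, as $c<c_N$.
So $c<\xi_d$, and $y_d(c)$ is the smallest root of $f$.
Using \eqref{order}, we have
\begin{equation*}
	-y_d(c)\geqslant|\beta_{N-1}|=c_{N-1}(c_N-c)\geqslant c_{N-1}(\xi_d-c).
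\end{equation*}
Hence it follows from \eqref{product} and \eqref{alpha1} that
\begin{equation}\label{upper bound}
	y_1(c)\leqslant\frac{\alpha_1\alpha_d(c-\xi_1)}{c_{N-1}}<4\alpha_dc.
\end{equation}

It remains to bound $\alpha_d$.
Let $S$ be the $N\times N$ symmetric matrix with off-diagonal entries $\sqrt{c_i}$.
Then $\alpha_d$ is the minimum of $\|Su\|^2/\|u\|^2$ over the non-zero vectors $u$ supported on the even indices.
Choose $g_1,\dots,g_6>0$ with $c_{2j}g_j^2=c_{2j+1}g_{j+1}^2$.
The $g_j$ are non-increasing, whereas the numbers $c_{2j-1}g_j^2$ are non-decreasing and end with $c_{11}g_6^2=c_{10}g_5^2$.
Let $\rho_j=\sin(j\pi/6)$, and let $u_{2j}=(-1)^jg_j\rho_j$ $(1\leqslant j\leqslant 5)$, with all other entries $0$.
Then
\begin{equation*}
	\alpha_d\leqslant\frac{\sum_{j=1}^6c_{2j-1}g_j^2(\rho_j-\rho_{j-1})^2}{\sum_{j=1}^5g_j^2\rho_j^2}\leqslant c_{10}\,\frac{\sum_{j=1}^6(\rho_j-\rho_{j-1})^2}{\sum_{j=1}^5\rho_j^2}=(2-\sqrt{3})\,c_{10}.
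\end{equation*}
Thus \eqref{upper bound} gives $y_1(c)<1.08\,c_{10}c$, which contradicts \eqref{lower bound}.
\end{proof}

\begin{corollary}\label{Moore}
Let $D>100$ and $\delta>0$.
Then only finitely many bipartite distance-regular graphs with diameter $D$ have at least $\delta k^{D-1}$ vertices, where $k$ denotes the valency.
\end{corollary}

\begin{proof}
One half of the bipartition consists of the vertices at distances $D-1,D-3,\dots$ from $x$.
Hence $|X|\leqslant 2k^{D-1}/c_{D-1}+Dk^{D-3}$.
If $|X|\geqslant\delta k^{D-1}$ and $k^2\geqslant 2D/\delta$, then $c_{D-1}\leqslant 4/\delta$, and Theorem \ref{finite} applies.
\end{proof}

\begin{remark}
The exclusions in Theorem \ref{sparse} are necessary.
For $D=3,4,6$, the classical generalized $D$-gons have $c_{D-1}=1$, and $k-1$ can be any prime power.
We expect that the set of valencies in Theorem \ref{sparse} is always finite, but we have not proved this for $5\leqslant D\leqslant 100$.
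\end{remark}

\begin{remark}
Apart from Lemma \ref{known}, the only property of the graphs that we used is that their multiplicities are rational, as in \cite{FH}.
We did not use the integrality of the multiplicities or the Krein conditions.
If only $c_{D-2}$ is bounded, then $c_{D-1}$ becomes a second free parameter and the curve of Section \ref{sec: F} becomes a surface, so Siegel's theorem no longer applies.
In particular, our results do not contain that of \cite{CKN}.
\end{remark}

\end{document}
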